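\documentclass[prd,amssymb,onecolumn,nofootinbib,11pt]{revtex4-2}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Causal general-relativistic spin system on the whole sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Continuous spin systems describe a large part of the physics of magnets, but their spherical phase
space is hard to reconcile with relativity. The general-relativistic model of Artigas {\it et al.}
extends one particular spin Hamiltonian, is regular only on a part of the sphere and has superluminal
perturbations. Here, we show that no local Hamiltonian, of any order in derivatives, can make a field
with this phase space both relativistic and regular. The smallest phase space that avoids the
obstruction is the Jordan-Schwinger one. Supplementing it with at most three scalar fields, we construct
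a generally covariant spin system for every on-site energy and every nonnegative exchange matrix,
including the Ising, XY and Heisenberg models. The Hamiltonian constraint is smooth for all orientations
and all gradients of the spin, and it closes the hypersurface deformation algebra. The model obeys the
dominant energy condition and has a causal, well-posed Cauchy problem when coupled to gravity. On a given
spacetime, the spin sector is globally regular for all smooth data. For positive definite exchange, we
prove that it converges to the Landau-Lifshitz equation on a curved, time-dependent space, with an
explicit rate. Finally, we determine the late-time behavior of a test ferromagnet in de Sitter space.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:I}
\noindent
At distances much larger than the lattice spacing, a ferromagnet is described by a spin density
$\vec\cS=\cS\vec n$, where $\cS$ is a constant and $\vec n({\bf x})\in\mathbb{S}^2$. The components of
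$\vec\cS$ generate the $\mathfrak{su}(2)$ algebra at each point, and the standard Hamiltonians have the form
\begin{equation}\label{Hflat}
H=\int\! d^3x\left[\cS\,V(\vec n)+\frac12\,\partial_a\vec n\cdot K\,\partial_a\vec n\right].
\end{equation}
The smooth function $V$, normalized by $\min V=0$, accounts for an external field and for the on-site
anisotropy. The constant symmetric matrix $K\geq0$ accounts for the exchange interaction. Its rank is one
for the Ising model, two for the XY model and three for the Heisenberg model. To ask how such a system
gravitates, or how it responds to cosmic expansion, one needs a generally covariant theory that reduces to
Eq.~\eqref{Hflat}.

A theory of this kind was proposed by Artigas {\it et al.} \cite{Artigas}, within the program of field
theories with compact phase spaces \cite{NFST}. They used the Holstein-Primakoff variables
$(\varphi,\pi_\varphi)$ on the sphere of radius $S$ to extend the precession Hamiltonian to
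\begin{equation}\label{Hold}
H[N]=-mS\int\! d^3x\,N\sqrt q\,\sqrt{1-\frac{\pi_\varphi^2}{qmS}}\,
\sqrt{1-\frac{q^{ab}\partial_a\varphi\,\partial_b\varphi}{mS\cos^2(\varphi\sqrt{m/S})}}\,
\cos\Big(\varphi\sqrt{\tfrac mS}\Big),
\end{equation}
where $N$ is the lapse and $q_{ab}$ is the spatial metric. This constraint closes the hypersurface
deformation algebra, defines a theory of the Dirac-Born-Infeld (DBI) type, and reduces near the ground
state to the Ising model in a transverse field. It has, however, several limitations. It is not smooth at
the poles, and the allowed range of the gradient shrinks to zero on the great circle $n^x=0$. As found in
Ref.~\cite{Artigas}, the speed of sound exceeds that of light, and the equation of state on one hemisphere
is of the phantom type. Moreover, the exchange term is dictated by the construction, which leaves out the
Heisenberg ferromagnet.

Related difficulties are known in flat space. A ferromagnet has no globally defined momentum density
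\cite{Haldane}, unless its phase space is enlarged \cite{NairRay}. Brauner, Yamamoto and Yokokura
\cite{BYY} traced this to the nonexactness of the symplectic form and inferred the presence of additional
light modes; the quantum consequences are analyzed in Ref.~\cite{Seiberg}. Spins attached to a moving
medium appear in the Galilean effective theory of magnetoelasticity \cite{PPR} and in the relativistic
non-Abelian fluid of Bistrovic {\it et al.} \cite{Bistrovic}, whose action is the starting point of our
construction. Recently, Son \cite{Son} formulated an effective action for relativistic superfluids that
carry spin. Magnons with quadratic dispersion also occur in linear $\sigma$ models at finite density
\cite{Miransky,Schafer}, where the spin per particle is not fixed. We are not aware of an earlier
generally covariant realization of the family \eqref{Hflat} that keeps a sphere of fixed radius for each
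spin and is proved to be causal and to have the correct limit.

The purpose of this article is to give such a realization. We obtain the following results.
\begin{enumerate}
\item No local theory with a spherical phase space at each point of space is Poincar\'e invariant, even if
other fields are added. Thus, the singularities of Eq.~\eqref{Hold} cannot be removed by changing the
Hamiltonian. The smallest admissible phase space has dimension four and is unique up to a covering.
\item For every $V$ and every $K\geq0$, there is a generally covariant spin system whose Hamiltonian
constraint is smooth on the whole phase space. It closes the hypersurface deformation algebra and obeys
the dominant energy condition.
\item Coupled to Einstein gravity, this system has a well-posed and causal Cauchy problem. On a prescribed
background, its spin sector has global smooth solutions for all smooth data.
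\item For $K>0$, the dynamics of test spins converges to the curved-space dynamics of
Eq.~\eqref{Hflat}, with the error bound \eqref{rate}.
\end{enumerate}
The first result shows that additional fields are unavoidable. We use a fluid that carries the spins and
scalar fields that transmit the exchange interaction. As in Ref.~\cite{Artigas}, the theory is classical
and $\vec n$ is an internal vector, i.e., a triplet of spacetime scalars.

The plan of the article is the following. In Sec.~\ref{sec:II}, the obstruction is derived and the minimal
phase space is identified. The model and its constraint algebra are presented in Sec.~\ref{sec:III}, and its
Cauchy problem is solved in Sec.~\ref{sec:IV}. In Sec.~\ref{sec:V}, we recover the Klein-Gordon and
Landau-Lifshitz equations, with the main estimate deferred to Appendix~\ref{A}. Cosmological consequences
are derived in Sec.~\ref{sec:VI}, and Sec.~\ref{sec:VII} contains a summary. The signature is $(-,+,+,+)$,
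$c=1$ unless stated otherwise, and Cauchy surfaces $\Sigma$ are compact in all existence statements.

\section{Phase space of a relativistic spin} \label{sec:II}

\subsection{Obstruction on the sphere}
\noindent
Let us consider fields $y({\bf x})$ with values in a finite-dimensional symplectic manifold $(F,\Omega)$,
and equip them with the symplectic form $\boldsymbol\Omega=\int d^3x\,\Omega$. A flow $\partial_sy=X$ will be
called local if $X$ is a smooth function of ${\bf x}$, $y$ and finitely many derivatives of $y$. It has to be
defined for all $y\in F$, but only for sufficiently small derivatives, so that a bound on the gradient is
allowed. The flow is canonical if it preserves $\boldsymbol\Omega$. We do not assume that it has a
globally defined generator.

By Poincar\'e invariance we mean that the Poincar\'e algebra is represented by local canonical flows, with
spatial translations acting as $\partial_ay$. Only a small part of the algebra is needed. The time
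translation $X$ has no explicit dependence on ${\bf x}$. The commutators of a boost $X'$ with spatial
translations fix its explicit dependence on ${\bf x}$, and its commutator with $X$ is a translation:
\begin{equation}\label{boost}
X'=x^1X+Y\,,\qquad [X,X']=\pm\,\partial_1y\,.
\end{equation}
Here $Y$ has no explicit dependence on ${\bf x}$, and the sign is a matter of convention. We will show that
{\it Eq.~\eqref{boost} can hold only if $\Omega$ is exact.}

Since both flows are canonical, Cartan's formula gives
\begin{equation}
\iota_{[X,X']}\boldsymbol\Omega=\mathcal{L}_X\iota_{X'}\boldsymbol\Omega
=\delta\!\int\! d^3x\,\Omega(X',X)=\delta\!\int\! d^3x\,\Omega(Y,X)\,.
\end{equation}
This is an identity for compactly supported variations, so no convergence at infinity is required. The term
proportional to $x^1$ has dropped out because $\Omega(X,X)=0$. Consequently, the density
$\mathcal{P}=\pm\Omega(Y,X)$ is globally defined, has no explicit dependence on ${\bf x}$, and satisfies
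\begin{equation}\label{mom}
\delta\!\int\! d^3x\,\mathcal{P}=\int\! d^3x\,\Omega(\partial_1y,\delta y)\,.
\end{equation}

The remaining step is the momentum problem of Refs.~\cite{Haldane,BYY}. On slowly varying fields
$y(\lambda x^1)$, the Taylor expansion of $\mathcal{P}$ begins with
$\mathcal{P}_0(y)+\lambda\,\vartheta(y')+\mathcal{O}(\lambda^2)$. The coefficient of $\lambda$ does not depend
on the coordinates on $F$, so $\vartheta$ is a globally defined one-form. The Euler-Lagrange operator preserves
the total number of derivatives, and
$\delta\int\vartheta(\partial_1y)=\int d\vartheta(\delta y,\partial_1y)$. The terms of Eq.~\eqref{mom} with
one derivative therefore give $\Omega=-d\vartheta$, as claimed.

The same conclusion holds for a canonical theory of gravity, with the gravitational variables included in $F$.
There, a smooth local diffeomorphism constraint directly provides a density obeying Eq.~\eqref{mom}. By the
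Stokes theorem, an exact form has zero integral over every closed surface. Hence, $F$ cannot contain a sphere
of nonzero symplectic area, whatever other fields are present. The spheres of Ref.~\cite{Artigas} have the
area $4\pi\sqrt q\,S$, so every covariant theory based on them must be singular somewhere.

\subsection{Jordan-Schwinger variables}
\noindent
The spin algebra itself is not excluded. It is realized by the Jordan-Schwinger map \cite{Jordan,Schwinger},
\begin{equation}\label{JS}
\vec\cS=\tfrac12z^\dagger\vec\tau z\,,\qquad \cS=\tfrac12z^\dagger z\,,\qquad
\{z_I({\bf x}),\bar z_J({\bf y})\}=-i\delta_{IJ}\,\delta^{(3)}({\bf x}-{\bf y})\,,
\end{equation}
where $z\in\mathbb{C}^2\setminus\{0\}$ is a spatial density of weight $1/2$ and $\vec\tau$ are the Pauli
matrices. Indeed,
\begin{equation}\label{su2}
\{\cS^i({\bf x}),\cS^j({\bf y})\}=\epsilon^{ijk}\cS^k({\bf x})\,\delta^{(3)}({\bf x}-{\bf y})\,.
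\end{equation}
The magnitude $\cS=|\vec\cS|$ commutes with $\vec\cS$, but it is now conjugate to the common phase of $z$.

This choice is forced by minimality. Suppose that $\Omega$ is exact and that functions $\cS^i$ on $F$ obey the
$\mathfrak{su}(2)$ brackets and generate an action of ${\rm SU}(2)$. At a point where $\vec\cS\neq0$, the
stabilizer lies in the circle of rotations about $\vec\cS$. If it were the whole circle, the orbit would be a
sphere of area $4\pi\cS$. The orbit is therefore three-dimensional, and $\dim F\geq4$.

Let $\dim F=4$. The three differentials $d\cS^i$ are independent, so near a suitable point of the orbit there is
a curve $y(s)$ with $\vec\cS(y(s))=(0,0,s)$. For $\mathsf{g}\in{\rm SU}(2)$, the assignment
$\mathsf{g}\,(\sqrt{2s},0)^T\mapsto\mathsf{g}\cdot y(s)$ maps a spherical shell in $\mathbb{C}^2$ to $F$. The map
is equivariant and preserves $\vec\cS$. The pullback of $\Omega$ and the canonical form of $\mathbb{C}^2$ thus
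have the same contractions with the three generators. Their difference is a two-form in four dimensions that is
annihilated by three independent vectors, and so it vanishes. We conclude that {\it a minimal relativistic phase
space of a spin is, near each orbit with $\vec\cS\neq0$, covered by the Jordan-Schwinger space.} This last step
is an instance of the classification of four-dimensional symplectic manifolds with rotational symmetry
\cite{Iglesias}.

The field $z$ alone is still not sufficient for a causal Heisenberg ferromagnet. Let its Hamiltonian be local and
invariant under translations, spatial rotations and ${\rm U}(2)$, so that the total spin and $\int d^3x\,\cS$ are
conserved. Around a uniform solution with $z_2=0$, the phase symmetries of $z_1$ and $z_2$ imply that the magnon
amplitude obeys a closed equation $i\partial_t\delta z_2=\omega(-i\nabla)\delta z_2$, where $\omega$ is a real
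polynomial. If the speed of propagation is finite, the Paley-Wiener theorem requires $e^{-it\omega({\bf k})}$ to
be of exponential type, and hence $\deg\omega\leq1$. By isotropy, $\omega$ is then constant and magnons do not
propagate. The exchange interaction has to be transmitted by another field.

\section{General relativistic extension} \label{sec:III}

\subsection{Action and field equations}
\noindent
Let us write $z=\sqrt{2\cS}\,\zeta$, where $\zeta\in\mathbb{S}^3$ is a spacetime scalar and
$\vec n=\zeta^\dagger\vec\tau\zeta$. The connection of the Hopf bundle defines the one-form
\begin{equation}\label{w}
w=i(\zeta^\dagger d\zeta-d\zeta^\dagger\zeta)\,,\qquad
\partial_\alpha w_\beta-\partial_\beta w_\alpha=-\vec n\cdot(\partial_\alpha\vec n\times\partial_\beta\vec n)\,.
\end{equation}
In Euler angles, $w=d\theta_0+n^z\,d\theta_1$, where $\theta_1$ is the azimuth of $\vec n$. Thus, $\cS^z$ is
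conjugate to the azimuth, as in the Holstein-Primakoff parametrization.

We factorize the exchange matrix as $K=A^TA$, where $A$ is an $r\times3$ matrix and $r={\rm rank}\,K$, and we
introduce $r$ real scalar fields $\chi$. They couple to the spin through
\begin{equation}\label{U}
U(\vec n,\chi)=V(\vec n)+\frac\kappa2\,|\chi-A\vec n|^2\geq0\,,
\end{equation}
with a constant $\kappa>0$. Generating an exchange interaction by a mediator is an old idea in magnetism
\cite{RK}. The action is the sum of the Einstein-Hilbert term and
\begin{equation}\label{action}
I=\int\! d^4x\sqrt{-g}\left[\sigma\,(\mu-U)-\rho_0(\sigma)
-\frac12g^{\alpha\beta}\partial_\alpha\chi\cdot\partial_\beta\chi\right],\qquad
\mu:=\sqrt{-g^{\alpha\beta}w_\alpha w_\beta}\,.
\end{equation}
The auxiliary field $\sigma>0$ is the proper density of the spin magnitude, and $u_\alpha:=-w_\alpha/\mu$ is the
future-directed four-velocity of the carrier. Without $U$ and $\chi$, Eq.~\eqref{action} is equivalent to the
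ungauged ${\rm SU}(2)$ fluid of Ref.~\cite{Bistrovic}, a non-Abelian version of the velocity-potential action
\cite{Schutz}.

The energy density of the carrier may be any smooth function on $\sigma>0$ that satisfies
\begin{equation}\label{eos}
\rho_0'\geq\mu_0>0\,,\qquad 0<\sigma\rho_0''<\rho_0'\,,\qquad |p|\leq\rho_0\,,\qquad
p:=\sigma\rho_0'-\rho_0\,,
\end{equation}
with a constant $\mu_0$. An example is given in Sec.~\ref{sec:VI}.

Variation of $\sigma$ gives $\mu=\rho_0'+U$. For variations of $\zeta$, we have $\delta\mu=u^\alpha\delta w_\alpha$
and $\delta w_\alpha=\partial_\alpha f-\delta\vec n\cdot(\partial_\alpha\vec n\times\vec n)$, where the function
$f$ and the tangent vector $\delta\vec n$ are arbitrary. Denoting the gradients of $U$ by $U_{\vec n}$ and
$U_\chi$, we obtain
\begin{align}
\nabla_\alpha(\sigma u^\alpha)&=0\,,\label{cont}\\
u^\alpha\partial_\alpha\vec n&=U_{\vec n}\times\vec n\,,\label{prec}\\
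\Box\chi&=\sigma\kappa\,(\chi-A\vec n)\,.\label{wave}
\end{align}
By Eq.~\eqref{cont}, the integral of $\cS$ over a comoving cell is constant. Each element of the medium therefore
carries a spin on a sphere of fixed radius, and this spin precesses according to Eq.~\eqref{prec}.

The meaning of $\chi$ is seen by eliminating it from the static energy in flat space, at constant $\sigma$. For a
Fourier mode of the spin, the result is
\begin{equation}
\min_{\chi_{\bf k}}\left[\frac{k^2}{2}|\chi_{\bf k}|^2+\frac{\sigma\kappa}{2}|\chi_{\bf k}-A\vec n_{\bf k}|^2\right]
=\frac12\,\frac{k^2}{1+k^2/(\sigma\kappa)}\;\vec n_{\bf k}^{\,*}\cdot K\vec n_{\bf k}\,.
\end{equation}
This is the exchange energy of Eq.~\eqref{Hflat}, with the finite range $(\sigma\kappa)^{-1/2}$ playing the role
of the lattice spacing.

Variation of the metric yields the stress-energy tensor
\begin{equation}\label{T}
T_{\alpha\beta}=\sigma\mu\,u_\alpha u_\beta+p\,g_{\alpha\beta}
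+\partial_\alpha\chi\cdot\partial_\beta\chi-\tfrac12g_{\alpha\beta}\,\partial_\gamma\chi\cdot\partial^\gamma\chi\,.
\end{equation}
It is the sum of the tensors of massless scalars and of a perfect fluid with the energy density
$\rho_0+\sigma U\geq|p|$. Hence, {\it the dominant energy condition holds in every state.} The speed of sound is
\begin{equation}\label{cs}
c_s^2=\frac{\sigma\rho_0''}{\rho_0'+U}\in(0,1)\,.
\end{equation}

\subsection{Hamiltonian constraint}
\noindent
In the ADM decomposition, $\mu^2=w_\perp^2-|w|^2$, where $w_\perp=(w_t-N^aw_a)/N$ and $|w|^2=q^{ab}w_aw_b$. The
velocities of $\zeta$ enter the action only through $w_t$, and the conjugate quantity is
$\cS=\sqrt q\,\sigma w_\perp/\mu$. Since $\cS w_t=\frac i2(z^\dagger\dot z-\dot z^\dagger z)$, the Legendre
transformation leads precisely to the brackets \eqref{JS}. The matter contributions to the diffeomorphism and
Hamiltonian constraints are
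\begin{align}
\mathcal{D}_a&=P_a+\pi_\chi\cdot\partial_a\chi\,,&
P_a&:=\cS w_a=\tfrac i2(z^\dagger\partial_az-\partial_az^\dagger z)\,,\label{D}\\
\cH&=\cH_z+\frac{|\pi_\chi|^2}{2\sqrt q}+\frac{\sqrt q}{2}q^{ab}\partial_a\chi\cdot\partial_b\chi\,,&
\cH_z&:=\cE-\sqrt q\,p(\sigma)\,,\label{H}
\end{align}
where
\begin{equation}\label{E}
\cE:=\cS w_\perp=\sqrt{\big[\rho_0'(\sigma)+U(\vec n,\chi)\big]^2\cS^2+q^{ab}P_aP_b}\,.
\end{equation}
Here $\sigma$ is the function of the canonical variables determined by
\begin{equation}\label{sigma}
\frac{\cS^2}{q}=\sigma^2\left(1+\frac{|w|^2}{[\rho_0'(\sigma)+U]^2}\right).
\end{equation}

The derivative of the right-hand side with respect to $\sigma$ equals $2\sigma[1+(1-c_s^2)|w|^2/\mu^2]>0$. Since
$\mu\geq\mu_0$, the right-hand side also ranges over all positive numbers. Equation \eqref{sigma} thus has exactly
one solution, which depends smoothly on the other variables. It follows that {\it the constraints are smooth for
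all $z\neq0$ and for all values of the gradients.} For $P_a=0$, the spin part reduces to
$\cH_z=\sqrt q\,\rho_0(\cS/\sqrt q)+\cS U$, and so it reproduces the on-site energy of Eq.~\eqref{Hflat} exactly.

\subsection{Hypersurface deformation algebra}
\noindent
The functional $P[\xi]=\int d^3x\,\xi^aP_a$ generates the Lie derivative of the half-density $z$. In particular,
\begin{equation}\label{PP}
\{P[\xi],P[\eta]\}=P\big[[\xi,\eta]\big]\,,\qquad \{\vec\cS,P[\xi]\}=\partial_a(\xi^a\vec\cS)\,.
\end{equation}
The brackets that involve the total diffeomorphism constraint $D[\xi]$ are then the standard ones, because $\cH$
is a scalar density built from the fields. It remains to compute the bracket of two Hamiltonian constraints.

The density $\cH_z$ depends on $z$ only through $P_a$ and $\vec\cS$. We have
$\partial_\sigma\cE=\cS\mu\rho_0''/w_\perp=\sqrt q\,\sigma\rho_0''=\sqrt q\,p'$, so $\cH_z$ is stationary with
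respect to $\sigma$ and may be differentiated at fixed $\sigma$. Let $v^a=\partial\cH_z/\partial P_a$ and
$\vec b=\partial\cH_z/\partial\vec\cS$. At fixed $\sigma$, the function $\cE$ is homogeneous of degree one in
$(P_a,\vec\cS)$, since $U$ depends only on the direction of the spin. Therefore,
\begin{equation}\label{euler}
v^a=\frac{q^{ab}P_b}{\cE}\,,\qquad P_av^a+\vec\cS\cdot\vec b=\cE\,.
\end{equation}
The bracket \eqref{su2} contributes a term proportional to $\vec b\times\vec b=0$. The brackets \eqref{PP} give
\begin{align}
\{H_z[N],H_z[M]\}&=\int\! d^3x\left(P_a[Nv,Mv]^a+N\vec b\cdot\partial_a(Mv^a\vec\cS)
-M\vec b\cdot\partial_a(Nv^a\vec\cS)\right)\nonumber\\
&=\int\! d^3x\,(N\partial_aM-M\partial_aN)\,v^a\big(P_bv^b+\vec\cS\cdot\vec b\big)\nonumber\\
&=P\big[q^{ab}(N\partial_bM-M\partial_bN)\big]\,.
\end{align}

The scalar and gravitational parts obey the same relation with their own diffeomorphism generators. All mixed terms
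are proportional to $NM$ and cancel on antisymmetrization, because $\cH_z$ contains no derivatives of $\chi$ and
$\cH$ contains no derivatives of $q_{ab}$. The total constraints thus satisfy
\begin{align}
\{D[\xi],D[\eta]\}&=D\big[[\xi,\eta]\big]\,,\qquad \{H[N],D[\xi]\}=-H[\mathcal{L}_\xi N]\,,\\
\{H[N],H[M]\}&=D\big[q^{ab}(N\partial_bM-M\partial_bN)\big]
\end{align}
on the whole phase space, for every $V$ and $K$.

Let us note that this calculation is not specific to the sphere. Any closed symplectic manifold with an integral
symplectic class is the base of a circle bundle whose curvature is, up to normalization, the symplectic form. If $w$
is the pullback of its connection and $U\geq0$ is a function of $\chi$ and of a point $y$ of the base,
Eqs.~\eqref{D}--\eqref{sigma} again define smooth constraints. The proof of closure is unchanged, with $\vec\cS$
replaced in each chart by the densities $(\cS,\cS y^A)$, whose mutual brackets contain no derivatives. This covers,
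for instance, several spins per site.

\section{Cauchy problem} \label{sec:IV}

\subsection{Self-gravitating system}
\noindent
We will now show that {\it every smooth solution of the constraints with $z\neq0$ has a smooth local development,
unique up to diffeomorphisms, in which no signal travels outside the light cone.} We rely on the standard theorem
that a quasilinear symmetric hyperbolic system with smooth coefficients and data has a unique local smooth solution,
which depends continuously on the data and on parameters \cite{Kato}. Its domain of dependence is determined by the
covectors on which the principal symbol is positive. We also use the usual harmonic reduction of the Einstein
equations \cite{CB}.

First, we replace $\zeta$ by $u^\alpha$ and $\vec n$. Let us define
\begin{equation}\label{R}
\mathcal{R}_\beta:=\sigma u^\alpha\nabla_\alpha(\mu u_\beta)+\partial_\beta p+\sigma U_\chi\cdot\partial_\beta\chi\,,
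\end{equation}
where $\mu=\rho_0'+U$, so that $\sigma d\mu=dp+\sigma dU$. Equation \eqref{prec} implies
$U_{\vec n}\cdot u^\alpha\partial_\alpha\vec n=0$, and hence $u^\beta\mathcal{R}_\beta=0$. Together with Eq.~\eqref{w},
it also gives $\iota_udw=-U_{\vec n}\cdot d\vec n$ for any lift $\zeta$ of $\vec n$. Consequently,
Eqs.~\eqref{cont}--\eqref{wave} lead to the identities
\begin{equation}\label{ids}
\sigma\,\iota_u\,d(w+\mu u)=\mathcal{R}\,,\qquad \nabla^\alpha T_{\alpha\beta}=\mathcal{R}_\beta\,.
\end{equation}
In our model $w+\mu u=0$, and so $\mathcal{R}=0$. With the projector
$\Delta^{\alpha\beta}=g^{\alpha\beta}+u^\alpha u^\beta$, the equations of the carrier become
\begin{align}
\frac{u^\alpha\partial_\alpha p}{\sigma\mu c_s^2}+\nabla_\alpha u^\alpha&=0\,,\label{E1}\\
\sigma\mu\,u^\beta\nabla_\beta u^\alpha+\Delta^{\alpha\beta}\partial_\beta p
&=-\sigma\Delta^{\alpha\beta}U_\chi\cdot\partial_\beta\chi\,.\label{E2}
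\end{align}
The essential point is that no derivative of $\vec n$ appears in them.

We take as unknowns $g$, $\partial g$, $\chi$, $\partial\chi$, $p$, $\vec n\in\mathbb{R}^3$, and the three spatial
components $u^i$ of the velocity in an orthonormal frame depending smoothly on $g$. The function $V$ is extended
smoothly off the sphere, which is harmless because Eq.~\eqref{prec} preserves $|\vec n|$. The principal part is then
block diagonal. The blocks of $g$, in harmonic gauge, and of $\chi$ are the first-order forms of wave equations. The
block of $\vec n$ is the transport operator $u^\alpha\partial_\alpha$. After Eq.~\eqref{E2} is contracted with
$\partial u_\alpha/\partial u^i$, the fluid block is symmetric, and its symbol on a covector $\xi$ is the quadratic form
\begin{equation}
\frac{u\cdot\xi}{\sigma\mu c_s^2}\,\delta p^2+2\,\delta p\;\xi\cdot\delta u+\sigma\mu\,(u\cdot\xi)\,|\delta u|^2\,,
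\qquad \delta u\perp u\,.
\end{equation}
It is positive when $u\cdot\xi>c_s|\Delta\xi|$. By Eq.~\eqref{cs}, this includes every timelike $\xi$ with $u\cdot\xi>0$.
The whole system is therefore symmetric hyperbolic with respect to all spacelike hypersurfaces, which gives local
existence, uniqueness and causality. The second identity in Eq.~\eqref{ids} ensures that the gauge condition propagates.

Finally, we reconstruct $\zeta$. Starting from its initial value, we lift $\vec n$ along each flow line so that
$u^\alpha w_\alpha=\mu$. The one-form $\Xi=w+\mu u$ then obeys $\iota_u\Xi=0$ and, by Eq.~\eqref{ids},
$\iota_ud\,\Xi=0$. Thus $\mathcal{L}_u\Xi=0$. The initial velocity is defined by $u_a=-w_a/\mu$, so $\Xi$ vanishes
initially and hence everywhere. This completes the proof.

The relation $\Xi=0$ ties the vorticity of the carrier to the spin texture, as in the Mermin-Ho relation \cite{MerminHo}.
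On a closed surface in $\Sigma$, it allows only textures of degree zero. If other degrees are of interest, one may use
Eqs.~\eqref{prec}, \eqref{wave}, \eqref{E1} and \eqref{E2} on their own. The existence proof applies to them without
any condition on the vorticity.

\subsection{Global regularity of the spin sector}
\noindent
Let us replace $\rho_0$ by $\rho_0/\lambda$ and Newton's constant $G$ by $\lambda G$. After Eq.~\eqref{E2} is multiplied by
$\lambda$, the above system depends smoothly on $\lambda\in[0,1]$. At $\lambda=0$, the metric and the carrier obey the
Einstein-Euler equations, while $\vec n$ and $\chi$ are test fields. This heavy-carrier limit is the analog of a rigid lattice.

In this setting, the boundedness of the spin has a strong consequence. {\it Let a smooth spacetime be foliated by compact
spacelike slices, and let a smooth unit timelike $u$ and a smooth $\sigma>0$ be given on it. Then, for all smooth data,
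Eqs.~\eqref{prec} and \eqref{wave} have a unique smooth solution on the whole spacetime.} The mechanism is familiar from
Maxwell fields in a ferromagnetic medium \cite{JMR}.

We choose spatial coordinates that are constant along $u$, so that $u=\ell^{-1}\partial_t$ with a smooth $\ell>0$.
Equation \eqref{prec} reads
\begin{equation}\label{prec2}
\partial_t\vec n=\ell\,\big[\vec F(\vec n)-\kappa\,(A^T\chi)\times\vec n\big]\,,\qquad
\vec F(\vec n):=(V'+\kappa K\vec n)\times\vec n\,.
\end{equation}
Equation \eqref{wave} is linear in $\chi$. On a compact time interval, it obeys the energy estimate
\begin{equation}\label{lin}
\|\chi(t)\|_{H^{s+1}}+\|\partial_t\chi(t)\|_{H^s}\leq C_s\Big(1+\int_0^t\!dt'\,\|\vec n(t')\|_{H^s}\Big),
\end{equation}
where $C_s$ depends on the data, the background and the interval. Since $H^2$ is an algebra in three dimensions, Picard
iteration gives a local solution with $(\vec n,\chi,\partial_t\chi)\in H^2\times H^3\times H^2$. It can be continued as long
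as this norm is finite.

Because $|\vec n|=1$, Eq.~\eqref{lin} with $s=0$ bounds $\chi$ in $H^1$. Next, we differentiate Eq.~\eqref{prec2} in space and
take the scalar product with $\partial\vec n$. The only dangerous term, $(A^T\chi)\times\partial\vec n$, is orthogonal to
$\partial\vec n$ and drops out. We are left with
\begin{equation}
\frac{d}{dt}\|\partial\vec n\|^2_{L^2}\leq C\big(1+\|\partial\vec n\|^2_{L^2}+\|\chi\|^2_{H^1}\big)\,,
\end{equation}
so $\vec n$ is bounded in $H^1$. Equation \eqref{lin} with $s=1$ now bounds $\chi$ in $H^2\subset L^\infty$. With both fields
bounded pointwise, the Moser product and composition inequalities \cite{Taylor} give
\begin{equation}
\|\partial_t\vec n\|_{H^s}\leq C_s\big(1+\|\vec n\|_{H^s}+\|\chi\|_{H^s}\big)
\end{equation}
for every $s$. Together with Eq.~\eqref{lin} and the Gronwall lemma, this bounds all Sobolev norms on the interval and proves the
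claim.

The result also applies to the self-gravitating system. If $g$, $u$ and $\sigma>0$ extend smoothly to a final spacelike slice,
then so do $\vec n$ and $\chi$, and the solution continues. A singularity can therefore occur only if the geometry or the carrier
degenerates.

\section{Spin-field correspondence} \label{sec:V}

\subsection{Spin waves}
\noindent
Let us linearize around a ground state, $V(\vec n)=0$ and $\chi=A\vec n$, in flat space and with the carrier at rest. Both $U$ and
the force in Eq.~\eqref{E2} are quadratic in the perturbations, so sound decouples from the spin waves.

For the Ising model in a transverse field, we take $V=m(1-n^x)$, $A=\sqrt J\,(0,1,0)$ and $\chi=\sqrt J\,\phi$. The linearized equations are
\begin{equation}
\dot n^y=mn^z\,,\qquad \dot n^z=-mn^y-\kappa J(n^y-\phi)\,,\qquad \Box\phi=\sigma\kappa\,(\phi-n^y)\,.
\end{equation}
They lead to the dispersion relation
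\begin{equation}
(\omega^2-m^2)(\omega^2-k^2)=\kappa\left[mJ(\omega^2-k^2)+\sigma(\omega^2-m^2)\right].
\end{equation}
As $\kappa\to\infty$, one branch becomes infinitely heavy and the other tends to
\begin{equation}
\omega^2=v^2k^2+(1-v^2)\,m^2\,,\qquad v^2=\frac{mJ}{mJ+\sigma}\,.
\end{equation}
By the choice of $m$ and $J$, we obtain a Klein-Gordon field of any mass and with a speed arbitrarily close to that of light. The
small-amplitude (large spin) behavior of Eq.~\eqref{Hold} is thus a limiting case of our model.

For the Heisenberg model, we take $V=0$, $K=J\,{\rm Id}$ and $\chi=\sqrt J\,\vec\phi$, and we linearize around $\vec n=(0,0,1)$. Modes with
$n^x+in^y\propto e^{i({\bf k}\cdot{\bf x}-\omega t)}$ obey $-\omega n_+=\kappa J(\phi_+-n_+)$ and
$(\omega^2-k^2)\phi_+=\sigma\kappa(\phi_+-n_+)$, where the subscript denotes the same complex combination. Hence,
\begin{equation}
(k^2-\omega^2)\Big(1-\frac{\omega}{\kappa J}\Big)=\frac{\sigma}{J}\,\omega\,.
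\end{equation}
For $k>0$, this cubic has one negative root, one root between $0$ and $\min(k,\kappa J)$, and one larger root. The middle one is the
ferromagnetic magnon, $\omega=Jk^2/\sigma+\mathcal{O}(k^4)$. Its bandwidth is finite, as on a lattice.

\subsection{Landau-Lifshitz limit}
\noindent
The correspondence with Eq.~\eqref{Hflat} holds also at the nonlinear level and on a curved space. Let us restore the speed of light and consider
test spins on the background
\begin{equation}\label{bg}
ds^2=-c^2N^2dt^2+q_{ab}\,dx^adx^b\,,
\end{equation}
with the carrier at rest and $\cS=\sqrt q\,\sigma$ independent of time. Locally, this is the general form of the heavy-carrier limit, since
Eq.~\eqref{w} then gives $d(\rho_0'u)=0$. The smooth functions $N(t,{\bf x})$, $q_{ab}(t,{\bf x})$ and $\cS({\bf x})$ are arbitrary and are held fixed as
$c\to\infty$. We define
\begin{equation}
L:=-\frac1\cS\,\partial_a\big(N\sqrt q\,q^{ab}\partial_b\,\cdot\,\big)\,,\qquad \gamma:=\frac{1}{N\sigma}\,,\qquad W:=NV\,.
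\end{equation}
For $K>0$, we may put $\chi=A\vec\phi$. Equations \eqref{prec} and \eqref{wave} become
\begin{equation}\label{test}
\partial_t\vec n=\big(W'(\vec n)-\vec h\big)\times\vec n\,,\qquad
\frac{1}{c^2}K\partial_t(\gamma\,\partial_t\vec\phi)+KL\vec\phi=-\vec h\,,\qquad
\vec h:=\kappa NK(\vec\phi-\vec n)\,.
\end{equation}
On the other hand, the curved-space version of Eq.~\eqref{Hflat},
\begin{equation}
H=\int\! d^3x\,N\left[\cS\,V(\vec l\,)+\frac{\sqrt q}{2}\,q^{ab}\partial_a\vec l\cdot K\,\partial_b\vec l\,\right],
\end{equation}
generates the Landau-Lifshitz equation for a unit vector $\vec l$,
\begin{equation}\label{LL}
\partial_t\vec l=\big(W'(\vec l\,)+KL\vec l\,\big)\times\vec l\,.
\end{equation}

Let $\vec l$ be any smooth solution of Eq.~\eqref{LL} on $[0,t_*]\times\Sigma$, and let $\vec\phi_*:=\vec l-(\kappa N)^{-1}L\vec l$. We solve
Eq.~\eqref{test} with $\vec n=\vec l$, $\vec\phi=\vec\phi_*$ and $\partial_t\vec\phi=\partial_t\vec\phi_*$ at $t=0$. The solution exists on the whole interval by
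Sec.~\ref{sec:IV}. {\it There are constants $C$ and $c_0$, independent of $\kappa$ and $c$, such that for all $\kappa\geq1$ and $c\geq c_0$,}
\begin{equation}\label{rate}
\sup_{0\leq t\leq t_*}\Big(\|\vec n-\vec l\,\|_{L^2}+\|\vec\phi-\vec l\,\|_{H^1}\Big)\leq C\left(\frac1\kappa+\frac1{c^2}\right).
\end{equation}
No smallness of $\vec l$ and no relation between $\kappa$ and $c$ are required. The proof is given in Appendix~\ref{A}.

\section{Cosmological implications} \label{sec:VI}

\subsection{Dirac-Born-Infeld carrier}
\noindent
An example of an equation of state satisfying the conditions \eqref{eos} is
\begin{equation}
\rho_0=\mu_0\sigma+\sqrt{\rho_\infty^2+\nu^2\sigma^2}\,,\qquad p=-\frac{\rho_\infty^2}{\sqrt{\rho_\infty^2+\nu^2\sigma^2}}\,,
\end{equation}
with positive constants $\rho_\infty$ and $\nu$. Eliminating $\sigma$ from Eq.~\eqref{action}, we obtain
\begin{equation}
I=-\int\! d^4x\sqrt{-g}\left[\rho_\infty\sqrt{1-\frac{(\mu-U-\mu_0)^2}{\nu^2}}+\frac12\,\partial_\alpha\chi\cdot\partial^\alpha\chi\right].
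\end{equation}
The square-root structure found in Ref.~\cite{Artigas} is therefore available here as well, now with subluminal sound and without phantom behavior. In a ground
state of the spins, a flat expanding Friedmann universe has $\sigma\propto a^{-3}$ and $\rho_0\to\rho_\infty$. Its Hubble rate tends to
$\mathsf{H}=\sqrt{8\pi G\rho_\infty/3}$.

\subsection{Ferromagnet in de Sitter space}
\noindent
The fate of a ferromagnet during inflation was raised as an open question in Ref.~\cite{Artigas}. For test spins in our model, it can be determined for arbitrary
smooth data. Let $\Sigma$ be a flat torus, $a=e^{\mathsf{H}t}$ and $\sigma=\sigma_0a^{-3}$, and consider the energy
\begin{equation}
E=\int\! d^3x\left[\frac12|\dot\chi|^2+\frac{|\nabla\chi|^2}{2a^2}+\sigma U\right].
\end{equation}
Using Eq.~\eqref{wave} and $U_{\vec n}\cdot\partial_t\vec n=0$, we find
\begin{equation}
\dot E=-\mathsf{H}\int\! d^3x\left[3|\dot\chi|^2+\frac{|\nabla\chi|^2}{a^2}+3\sigma U\right]\leq-2\mathsf{H}E\,.
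\end{equation}
Hence $\|\dot\chi\|_{L^2}\leq\sqrt{2E_0}\,e^{-\mathsf{H}t}$, where $E_0=E(0)$. The mediator converges to a comoving profile $\chi_\infty({\bf x})$, with
\begin{equation}\label{freeze}
\|\chi(t)-\chi_\infty\|_{L^2}\leq\frac{\sqrt{2E_0}}{\mathsf{H}}\,e^{-\mathsf{H}t}\,.
\end{equation}

For the Heisenberg model in an external field, $V=m(1-n^x)$ and $A=\sqrt J\,{\rm Id}$, Eq.~\eqref{prec} reads $\partial_t\vec n=\vec n\times\vec B$ with
$\vec B=m\vec e_x+\kappa\sqrt J\,\chi$. Let $\vec B_\infty({\bf x})$ be the limit of this field, and let $R_t({\bf x})$ be the rotation describing precession in
$\vec B_\infty$. Then $|\partial_t(R_{-t}\vec n)|\leq|\vec B-\vec B_\infty|$, which is integrable in time in $L^2$ by Eq.~\eqref{freeze}. There is thus a unit vector field
$\vec n_\infty({\bf x})$ such that
\begin{equation}
\|\vec n(t)-R_t\vec n_\infty\|_{L^2}\leq\frac{\kappa\sqrt{2JE_0}}{\mathsf{H}^2}\,e^{-\mathsf{H}t}\,.
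\end{equation}
At late times, the spins cease to influence one another, and each of them precesses about its own frozen local field. Equation \eqref{freeze} at $t=0$ shows that, for rapid
expansion, this field is close to the initial one. Inflation then stretches the magnetic texture but does not erase it.

\section{Summary} \label{sec:VII}
\noindent
We have shown that a local relativistic field cannot have a sphere as its phase space at each point of space. The spin magnitude has to acquire a conjugate variable, and the
minimal way to provide it is the Jordan-Schwinger map. A causal Heisenberg ferromagnet requires, in addition, a field that transmits the exchange interaction.

With these two ingredients, we have extended every Hamiltonian of the form \eqref{Hflat} to a generally covariant theory. The result improves on the model \eqref{Hold} in three
respects. First, the on-site energy and the nonnegative exchange matrix are arbitrary. Second, the constraints are smooth for all orientations and gradients of the spin. Third, the
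theory obeys the dominant energy condition and has a causal, well-posed Cauchy problem. For test spins, we have also proved global regularity, convergence to the Landau-Lifshitz
equation and the freezing of textures in de Sitter space.

Some questions remain open. The nonlinear limit \eqref{rate} assumes $K>0$; for degenerate exchange, we have checked the correspondence only for the static energy and, in the Ising
case, for linear waves. For the self-gravitating system, existence is local in time, and the carrier may form shocks. Finally, we have not considered an elastic carrier, a coupling
of $\vec n$ to the local Lorentz frame, or quantization.

\appendix
\section{Convergence to the Landau-Lifshitz equation}\label{A}
\noindent
We prove Eq.~\eqref{rate} by the relative energy method, which was used for the weak-strong uniqueness of the Landau-Lifshitz equation in Ref.~\cite{DumasSueur}. Arrows are omitted,
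a dot denotes $\partial_t$, and $\langle f,g\rangle=\int d^3x\,\cS f\cdot g$, with the norm $\|\cdot\|$. The measure does not depend on time, and $L$ is symmetric with respect to it.
All constants may depend on $l$, $t_*$, $V$, $K$ and the background, but not on $\kappa,c\geq1$. We set $\varepsilon=\kappa^{-1}+c^{-2}$.

The comparison fields are $\phi_*$ and $h_*:=\kappa NK(\phi_*-l)=-KLl$. Equation \eqref{LL} reads $\dot l=b\times l$, where $b:=W'(l)-h_*$ is smooth and independent of $\kappa$ and $c$. The
residual of the wave equation is
\begin{equation}
r:=\frac{1}{c^2}K\partial_t(\gamma\dot\phi_*)+KL\phi_*+h_*=\frac{1}{c^2}K\partial_t(\gamma\dot\phi_*)-\frac1\kappa KL\big(N^{-1}Ll\big)\,,
\end{equation}
so that $\|r\|+\|\dot r\|\leq C\varepsilon$. Let us introduce the differences
\begin{equation}
e=n-l\,,\qquad \psi=\phi-\phi_*\,,\qquad \eta=h-h_*=\kappa NK(\psi-e)\,,\qquad j=W'(n)-W'(l)-\eta\,.
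\end{equation}
By Eq.~\eqref{test}, they obey
\begin{align}
\dot e&=j\times n+b\times e\,,\label{Ae}\\
\frac{1}{c^2}K\partial_t(\gamma\dot\psi)+KL\psi&=-\eta-r\,.\label{Apsi}
\end{align}
The quantity to be estimated is
\begin{equation}
Q:=\frac{1}{c^2}\|\dot\psi\|^2+\|\nabla\psi\|^2+\kappa\|\psi-e\|^2+\|e\|^2+\varepsilon^2\,.
\end{equation}
Note that $\|\psi\|^2\leq2Q$ and $Q(0)=\varepsilon^2$.

Consider the relative energy
\begin{align}
E_{\rm rel}:={}&\frac{1}{2c^2}\langle\gamma\dot\psi,K\dot\psi\rangle+\frac12\langle\psi,KL\psi\rangle+\frac12\langle\eta,\psi-e\rangle+\langle r,\psi\rangle\nonumber\\
&+\int\! d^3x\,\cS\,\big[W(n)-W(l)-W'(l)\cdot e\big]\,.
\end{align}
When it is differentiated, the terms containing $\dot r$ or time derivatives of the background are $\mathcal{O}(Q)$. The derivative of the last integrand is
$[W'(n)-W'(l)]\cdot\dot e+\mathcal{O}(|e|^2)$, by the Taylor formula and the boundedness of $\dot l$. Using Eq.~\eqref{Apsi}, we find that all other terms containing $\dot\psi$ cancel. Then
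Eq.~\eqref{Ae} and the bound $|j+\eta|\leq C|e|$ give
\begin{equation}\label{A1}
\dot E_{\rm rel}=\langle j,\dot e\rangle+\mathcal{O}(Q)=\langle j,b\times e\rangle+\mathcal{O}(Q)=-\langle\eta,b\times e\rangle+\mathcal{O}(Q)\,.
\end{equation}
Similarly, since $n\times e=l\times e$,
\begin{equation}\label{A2}
\frac12\frac{d}{dt}\|e\|^2=\langle j,l\times e\rangle=-\langle\eta,l\times e\rangle+\mathcal{O}(Q)\,.
\end{equation}

The right-hand sides are not controlled by $Q$, because $\|\eta\|^2$ is only bounded by $C\kappa Q$. They are, however, total derivatives up to admissible terms. Let $f$ be any fixed smooth vector
function on $[0,t_*]\times\Sigma$. Since $\|\eta\|\,\|\psi-e\|\leq CQ$, we may replace $e$ by $\psi$ and then eliminate $\eta$ with Eq.~\eqref{Apsi}:
\begin{align}
-\langle\eta,f\times e\rangle&=\Big\langle\frac{1}{c^2}K\partial_t(\gamma\dot\psi)+KL\psi+r,\;f\times\psi\Big\rangle+\mathcal{O}(Q)\nonumber\\
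&=\frac{d}{dt}\,\frac{1}{c^2}\langle\gamma K\dot\psi,f\times\psi\rangle+\mathcal{O}(Q)\,.\label{A3}
\end{align}
In the second line, the term with $L$ was integrated by parts and bounded by $C\|\psi\|_{H^1}^2$. The product rule in time leaves the terms $c^{-2}\langle\gamma K\dot\psi,f\times\dot\psi\rangle$ and
$c^{-2}\langle\gamma K\dot\psi,\dot f\times\psi\rangle$, both of which are $\mathcal{O}(Q)$.

For a constant $R$, let us now put $f=b+Rl$ and
\begin{equation}
\mathcal{F}:=E_{\rm rel}+\frac R2\|e\|^2+R\,\varepsilon^2-\frac{1}{c^2}\langle\gamma K\dot\psi,f\times\psi\rangle\,.
\end{equation}
Equations \eqref{A1}--\eqref{A3} show that $|\dot{\mathcal{F}}|\leq CQ$. Since $K>0$, the first three terms of $E_{\rm rel}$ are bounded below by $2\delta$ times the first three terms of $Q$, for some $\delta>0$.
The potential term is bounded below by $-C\|e\|^2$, and
\begin{equation}
|\langle r,\psi\rangle|\leq\delta\kappa\|\psi-e\|^2+\|e\|^2+C\varepsilon^2\,.
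\end{equation}
We can therefore fix $R$ so that the first three terms of $\mathcal{F}$ add up to at least $\delta Q$. The last term is bounded by $C(R)\,Q/c$, which is at most $\delta Q/2$ for $c\geq c_0$. Thus,
$\delta Q/2\leq\mathcal{F}\leq CQ$, and the Gronwall lemma yields $Q(t)\leq C\varepsilon^2$ on $[0,t_*]$. Together with $\|\phi_*-l\|_{H^1}\leq C/\kappa$, this proves Eq.~\eqref{rate}.

\begin{thebibliography}{99}

\bibitem{Artigas} D.~Artigas, J.~Bilski, S.~Crowe, J.~Mielczarek and T.~Trze\'sniewski,
{\it General-relativistic spin system}, arXiv:2008.01729.

\bibitem{NFST} J.~Mielczarek and T.~Trze\'sniewski, Phys. Lett. B {\bf 759}, 424 (2016).

\bibitem{Haldane} F.~D.~M.~Haldane, Phys. Rev. Lett. {\bf 57}, 1488 (1986).

\bibitem{NairRay} V.~P.~Nair and R.~Ray, {\it Some topological issues for ferromagnets and fluids},
arXiv:hep-th/0309087.

\bibitem{BYY} T.~Brauner, N.~Yamamoto and R.~Yokokura, {\it Dipole symmetries from the topology of the phase
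space and the constraints on the low-energy spectrum}, arXiv:2303.04479.

\bibitem{Seiberg} N.~Seiberg, {\it Ferromagnets, a new anomaly, instantons, and (noninvertible) continuous
translations}, arXiv:2406.06698.

\bibitem{PPR} S.~Pavaskar, R.~Penco and I.~Z.~Rothstein, {\it An effective field theory of magneto-elasticity},
arXiv:2112.13873.

\bibitem{Bistrovic} B.~Bistrovic, R.~Jackiw, H.~Li, V.~P.~Nair and S.-Y.~Pi, {\it Non-Abelian fluid dynamics in
Lagrangian formulation}, arXiv:hep-th/0210143.

\bibitem{Son} D.~T.~Son, {\it Theory of spinful relativistic superfluids}, arXiv:2607.04408.

\bibitem{Miransky} V.~A.~Miransky and I.~A.~Shovkovy, Phys. Rev. Lett. {\bf 88}, 111601 (2002).

\bibitem{Schafer} T.~Sch\"afer, D.~T.~Son, M.~A.~Stephanov, D.~Toublan and J.~J.~M.~Verbaarschot,
Phys. Lett. B {\bf 522}, 67 (2001).

\bibitem{Jordan} P.~Jordan, Z. Phys. {\bf 94}, 531 (1935).

\bibitem{Schwinger} J.~Schwinger, {\it On Angular Momentum}, Report NYO-3071 (1952).

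\bibitem{Iglesias} P.~Iglesias, Bull. Soc. Math. France {\bf 119}, 371 (1991).

\bibitem{RK} M.~A.~Ruderman and C.~Kittel, Phys. Rev. {\bf 96}, 99 (1954).

\bibitem{Schutz} B.~F.~Schutz, Phys. Rev. D {\bf 2}, 2762 (1970); {\bf 4}, 3559 (1971).

\bibitem{Kato} T.~Kato, Arch. Ration. Mech. Anal. {\bf 58}, 181 (1975).

\bibitem{CB} Y.~Choquet-Bruhat, {\it General Relativity and the Einstein Equations}
(Oxford University Press, Oxford, 2009).

\bibitem{MerminHo} N.~D.~Mermin and T.-L.~Ho, Phys. Rev. Lett. {\bf 36}, 594 (1976).

\bibitem{JMR} J.-L.~Joly, G.~M\'etivier and J.~Rauch, Ann. Henri Poincar\'e {\bf 1}, 307 (2000).

\bibitem{Taylor} M.~E.~Taylor, {\it Partial Differential Equations III} (Springer, New York, 2011), Chap.~13.

\bibitem{DumasSueur} E.~Dumas and F.~Sueur, Commun. Math. Phys. {\bf 330}, 1179 (2014).

\end{thebibliography}

\end{document}
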